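\documentclass{amsart}
\usepackage[margin=3.5cm]{geometry}
\usepackage{amsfonts,amsthm,amssymb,amsmath,mathtools}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\DeclareMathOperator{\sdepth}{sdepth}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\supp}{supp}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bd}{\mathbf{d}}
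\newcommand{\card}[1]{{\left\lvert #1 \right\rvert}}

\begin{document}
\title{Stanley Depth of Monomial Ideals and of Their Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Stanley depth, Stanley decomposition, Herzog's conjecture, monomial ideal, matching, powers of ideals}

\subjclass[2020]{13C15; 13F55; 05E40; 05C70}

\begin{abstract}
Let $I$ be a monomial ideal in a polynomial ring $S$. We disprove Herzog's conjecture that $\sdepth I\ge \sdepth S/I$, by showing that $(\sdepth I,\sdepth S/I)$ can be any pair $(a,b)$ with $a\ge 4$ and $b\ge 0$. We also construct ideals all of whose powers violate the conjecture. Among squarefree ideals with $\sdepth S/I\ge b$, we prove that the least value of $\sdepth I$ has order $\sqrt b$.
\end{abstract}

\maketitle

\section{Introduction}

The Stanley depth of a multigraded module is a combinatorial counterpart of its depth. Since its introduction in \cite{Sta82}, much work has gone into deciding how far the analogy extends (cf. \cite{BHKTY10, BKU10, DGKM16, FH11, Her13, HVZ09, IKM15, Rau10, SF19}). Stanley's conjecture that it is an upper bound for the depth was disproved by Duval, Goeckner, Klivans, and Martin \cite{DGKM16}. For monomial ideals and their quotients the invariant is computable \cite{HVZ09}, but the computation is NP-hard in general \cite{Woo26}, and exact values are known for few families.

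Let $S$ be a polynomial ring over a field $\Bbbk$, and let $I\subseteq S$ be a nonzero proper monomial ideal. One always has $\depth I=\depth S/I+1$. Rauf \cite{Rau10} asked whether, correspondingly,
\begin{enumerate}
    \item[(R)] $\sdepth I\ge \sdepth S/I+1$.
\end{enumerate}
Herzog's conjecture \cite[Conjecture 64]{Her13} is quoted in the literature both in this form and in the weaker form
\begin{enumerate}
    \item[(H)] $\sdepth I\ge \sdepth S/I$.
\end{enumerate}
Special cases were treated by Popescu and Qureshi \cite{PQ10}. Ichim, Katth\"an, and Moyano-Fern\'andez \cite{IKM16} proved (R) for ideals with at most five generators, and Keller and Young \cite{KY17} proved it for squarefree ideals in at most seven variables. The analogous comparison for Hilbert depth is studied in \cite{BC25}. To our knowledge, no counterexample to (R) or (H) has appeared. This paper is concerned with the following problem.

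\begin{problem}\label{prob:main}
Determine what lower bound on $\sdepth I$ follows from the value of $\sdepth S/I$.
\end{problem}

We show that (R) and (H) are false, and that no lower bound for $\sdepth I$ can tend to infinity with $\sdepth S/I$. The counterexamples are explicit and work over every field. Take six disjoint sets $X_1,\dots,X_6$ of $k$ variables each, set $P_i=(X_i)^{100k}$, and let
\begin{equation}\label{eq:ideal}
I=P_5P_6\,(P_1P_2+P_1P_3+P_1P_4+P_2P_3+P_2P_4)+P_1P_2P_3P_4\,(P_5+P_6).
\end{equation}
Then $\sdepth I=4$, whereas $\sdepth S/I\ge k$ (Theorem \ref{thm:counterexample}). With sets of unequal sizes, (R) already fails in 10 variables and (H) in 16 variables (Example \ref{ex:small}). Our main results are the following.

\begin{enumerate}
    \item[(\textbf{\ref{thm:pairs}})] For all $a\ge 4$ and $b\ge 0$, there is a monomial ideal $I$ with $\sdepth I=a$ and $\sdepth S/I=b$.
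    \item[(\textbf{\ref{thm:powers}})] For all $b\ge 0$, there is a monomial ideal $L$ in a polynomial ring $R$ such that $\sdepth L^p\le 6$ and $\sdepth R/L^p=b$ for every $p\ge 1$.
    \item[(\textbf{\ref{thm:squarefree}})] The least Stanley depth of a squarefree monomial ideal $I$ with $\sdepth S/I\ge b$ has order $\sqrt b$.
\end{enumerate}
Since $\sdepth I=1$ forces $\sdepth S/I=0$, and all pairs with $a>b$ occur, the only pairs that we leave undecided are those with $a\in\{2,3\}$ and $b\ge a$ (Remark \ref{rem:one}).

Our restriction lemma and our treatment of powers are modeled on the work of Chau, H\`a, and Maithani \cite{CHM24} on minimal cellular resolutions. They isolate small forbidden structures, transport them to larger ideals by restriction to HHZ-subideals (the subideals generated by the generators dividing a given monomial), and reach all powers of an ideal by finding shifted copies of a bad ideal among the HHZ-subideals of those powers. Stanley decompositions also restrict to HHZ-subideals (Lemma \ref{lem:restriction}). Restriction is not enough here, however, because it affects $I$ and $S/I$ in the same way. For the ideal \eqref{eq:ideal}, we instead count monomials of prescribed degrees in the sets $X_i$. This reduces the problem to a question about matchings in a Boolean lattice. The proof has three steps.

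\begin{enumerate}
    \item[(M1)] (constructions) A perfect matching on a family of subsets of $\{1,\dots,n\}$ produces sets of monomials of large Stanley depth (Proposition \ref{prop:lower}).
    \item[(M2)] (forbidden structures) A subfamily violating Hall's condition keeps the Stanley depth bounded, however many variables are used (Proposition \ref{prop:forbidden}).
    \item[(M3)] (the combinatorial example) There is a simplicial complex on six vertices whose faces have a perfect matching and whose nonfaces violate Hall's condition (Proposition \ref{prop:six}).
\end{enumerate}
Steps (M1) and (M2) together give an exact formula for the Stanley depth (Theorem \ref{thm:formula}). Step (M2) builds on the count by which Cimpoea\c{s} \cite{Cim08} showed that high powers of the maximal ideal have Stanley depth 1. Forcing a local obstruction by using many copies of it is also the idea behind the example of \cite{DGKM16}.

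The squarefree case follows the same plan, with squarefree Veronese ideals as the $P_i$ and with a weighted form of (M2) (Proposition \ref{prop:squarefree-upper}).

\section{Preliminaries}

This section fixes notation and records the facts on Stanley decompositions, HHZ-subideals, and matchings that are needed later. We write $[n]=\{1,\dots,n\}$.

\subsection{Stanley decompositions}

For a monomial $u\in S$ and a set $Z$ of variables, let $u[Z]$ be the set of products $uv$, where $v$ is a monomial in the variables of $Z$. We call $u[Z]$ a \emph{Stanley space} of \emph{dimension} $\card Z$.

\begin{definition}
A \emph{Stanley decomposition} of a nonempty set $\cM$ of monomials is a partition of $\cM$ into finitely many Stanley spaces. If one exists, then $\sdepth\cM$ is the largest $s$ such that $\cM$ has a Stanley decomposition into spaces of dimension at least $s$.
\end{definition}

For monomial ideals $I'\subsetneq I$, the monomials in $I\setminus I'$ have a Stanley decomposition, and the Stanley depth of this set is the Stanley depth of the module $I/I'$ (see \cite{HVZ09}). This covers both $I$ and $S/I$.

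Three properties are immediate from the definition. The Stanley depth of a finite disjoint union is at least the minimum of the Stanley depths of its parts. The Stanley depth of a product of sets of monomials in disjoint sets of variables is at least the sum of the Stanley depths of the factors. Multiplication by a monomial does not change the Stanley depth. We also use the following known results.

\begin{lemma}\label{lem:known}
Let $I\subseteq S=\Bbbk[x_1,\dots,x_N]$ be a nonzero proper monomial ideal.
\begin{enumerate}
    \item \textup{(\cite[Corollary 24]{Her13})} $\sdepth I\ge 1$.
    \item \textup{(\cite[Lemma 3.6]{HVZ09})} Adjoining a new variable to $S$ increases each of $\sdepth I$ and $\sdepth S/I$ by exactly one.
    \item \textup{(\cite{BHKTY10})} $\sdepth\,(x_1,\dots,x_N)=\lceil N/2\rceil$.
\end{enumerate}
\end{lemma}

\subsection{HHZ-subideals and a restriction lemma}

For a monomial $m$, let $I^{\le m}$ be the ideal generated by the monomials of $I$ that divide $m$. These ideals come from \cite{HHZ04}, and we follow \cite{CHM24} in calling them \emph{HHZ-subideals}. The next statement is the analog for Stanley depth of the restriction lemmas in those papers. Its proof pulls a decomposition back along a monotone map, as in \cite{IKM15}.

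\begin{lemma}[Restriction Lemma for Stanley depth]\label{lem:restriction}
Let $I$ be a proper monomial ideal and let $m$ be a monomial with $I^{\le m}\neq 0$. Then
\[
\sdepth I\le \sdepth I^{\le m}\quad\text{and}\quad \sdepth S/I\le \sdepth S/I^{\le m}.
\]
\end{lemma}

\begin{proof}
A monomial $w$ lies in $I^{\le m}$ if and only if $\gcd(w,m)\in I$. The preimage of $u[Z]$ under $w\mapsto\gcd(w,m)$ is empty if $u\nmid m$. If $u\mid m$, it equals $u[Z\cup Z']$, where $Z'$ consists of the variables having the same exponent in $u$ and in $m$. Taking preimages therefore turns Stanley decompositions of $I$ and $S/I$ into ones of $I^{\le m}$ and $S/I^{\le m}$, and no dimension decreases.
\end{proof}

\begin{corollary}\label{cor:one-variable}
Let $I$ be a proper monomial ideal of $S=S'[y]$ such that $I'=I\cap S'$ is nonzero. Then $\sdepth S/I\le \sdepth S'/I'+1$.
\end{corollary}

\begin{proof}
If $m$ is the least common multiple of the minimal generators of $I'$, then $I^{\le m}=I'S$. Apply Lemmas \ref{lem:restriction} and \ref{lem:known} (2).
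\end{proof}

\subsection{Matchings in Boolean lattices}

Let $\cP$ be a nonempty family of subsets of $[n]$. Two sets are \emph{adjacent} if their symmetric difference has one element. For $\cA\subseteq\cP$, let $\cN_\cP(\cA)$ be the family of members of $\cP$ adjacent to some member of $\cA$.

\begin{definition}
A \emph{matching} on $\cP$ is a collection of disjoint pairs of adjacent members of $\cP$. A member lying in no pair is \emph{critical}, and the matching is \emph{perfect} if there is no critical member. We let $\mu(\cP)$ be the largest $s$ for which some matching has only critical sets of cardinality at least $s$, with $\mu(\cP)=\infty$ if $\cP$ has a perfect matching.
\end{definition}

Unlike the matchings of discrete Morse theory, ours need not be acyclic.

\begin{example}
Let $\cP$ consist of the seven nonempty subsets of $[3]$; here and below, $12$ stands for $\{1,2\}$, and so on. There is no perfect matching. The pairs $\{1,12\}$, $\{2,23\}$, $\{3,13\}$ leave only $123$ critical, so $\mu(\cP)=3$.
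\end{example}

\begin{lemma}\label{lem:Hall}
If $\card{\cN_\cP(\cA)}\ge\card\cA$ for every family $\cA\subseteq\cP$ of sets with fewer than $s$ elements, then $\mu(\cP)\ge s$.
\end{lemma}

\begin{proof}
The adjacency graph is bipartite, with the sets of even and of odd cardinality as its two sides. By Hall's theorem, one matching covers all even members with fewer than $s$ elements, and another covers all such odd members. The Mendelsohn--Dulmage theorem \cite{MD58} says that if a subset of each side of a bipartite graph can be covered by a matching, then one matching covers both subsets.
\end{proof}

\section{Monomial ideals and their powers}\label{sec:general}

In this section, we compute the Stanley depth of a class of ideals in terms of matchings, and deduce that (R) and (H) fail. We treat the ideals themselves first and their powers afterwards.

Let $X_1,\dots,X_n$ be disjoint nonempty sets of variables, called \emph{blocks}. Set $k_i=\card{X_i}$ and $S=\Bbbk[X_1\cup\dots\cup X_n]$, and fix an integer $q\ge1$. The degree of a monomial $w$ in the variables of $X_i$ is denoted by $\deg_i w$.

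\begin{definition}\label{def:pattern}
The \emph{pattern} of a monomial $w\in S$ is $\pi(w)=\{i\in[n] : \deg_i w\ge q\}$. For a nonempty family $\cP$ of subsets of $[n]$, we let $\cM(\cP)$ be the set of monomials whose pattern belongs to $\cP$.
\end{definition}

\begin{remark}\label{rem:expansion}
Suppose that $\cP$ consists of the supports of the monomials in a squarefree monomial ideal $J\subseteq\Bbbk[t_1,\dots,t_n]$. Then $\cM(\cP)$ is the set of monomials of the ideal $I$ obtained from $J$ by substituting $(X_i)^q$ for $t_i$. This is an expansion, in the sense of Bayati and Herzog \cite{BH14}, of the ideal generated by the $q$-th powers of the generators of $J$. If $m=m_1\cdots m_n$, where $m_i$ is any monomial of degree $q$ in $X_i$, then $I^{\le m}$ is the copy of $J$ in which $t_i$ is replaced by $m_i$.
\end{remark}

We start with the lower bound.

\begin{proposition}\label{prop:lower}
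Fix a matching on $\cP$. Then $\sdepth\cM(\cP)$ is at least the minimum of the numbers
\begin{enumerate}
    \item $\card A$, for the critical sets $A$; and
    \item $\card A+k_l$, for the pairs $\{A,A\cup\{l\}\}$ of the matching, where $l\notin A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Partition $\cM(\cP)$ according to the critical set or the pair that contains the pattern. The part belonging to a critical set $A$ is a product over the blocks. Its factor for $i\in A$ consists of the monomials of $(X_i)^q$, and has Stanley depth at least $1$ by Lemma \ref{lem:known} (1). The other factors are finite sets. The part belonging to a pair $\{A,A\cup\{l\}\}$ has the same description, except that its $l$-th factor is $1[X_l]$, of Stanley depth $k_l$.
\end{proof}

The next result identifies the forbidden structures. It says that a large Stanley depth forces Hall's condition, up to an error that disappears as $q$ grows.

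\begin{proposition}\label{prop:forbidden}
Let $r$ and $s$ be positive integers such that $q\ge r\max_i k_i$ and $\sdepth\cM(\cP)\ge s$. Then every family $\cA\subseteq\cP$ of sets with fewer than $s$ elements satisfies
\[
\Big(1-\frac{3(s-1)}{r}\Big)\card\cA\ \le\ \Big(1+\frac1r\Big)^{s}\card{\cN_\cP(\cA)}.
\]
\end{proposition}

\begin{proof}
We may assume that $r>3(s-1)$. Let $h_i(d)$ be the number of monomials of degree $d$ in $X_i$. For $d\ge q$, we have
\begin{equation}\label{eq:growth}
1\le \frac{h_i(d)}{h_i(d-1)}=1+\frac{k_i-1}{d}\le 1+\frac1r.
\end{equation}
For $A\subseteq[n]$, let $W(A)$ be the set of monomials $w$ with $\deg_iw=q$ for $i\in A$ and $\deg_iw=q-1$ for $i\notin A$. These monomials have pattern $A$. With $H=\card{W(\emptyset)}$, it follows from \eqref{eq:growth} that
\begin{equation}\label{eq:windows}
H\le\card{W(A)}\le(1+1/r)^{\card A}H.
\end{equation}

Fix a Stanley decomposition of $\cM(\cP)$ into spaces of dimension at least $s$. For each space $u[Z]$ of the decomposition that meets $\bigcup_{A\in\cA}W(A)$, we select, once and for all, an index $l$ and a variable $x\in Z\cap X_l$, as follows.
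\begin{enumerate}
    \item[(a)] If $Z$ meets a block $X_l$ with $\deg_lu<q$, we select such an $l$ and any $x\in Z\cap X_l$.
    \item[(b)] Otherwise, $Z$ lies in the union of the blocks indexed by $\pi(u)$. The set $\pi(u)$ is contained in a member of $\cA$, so $\card{\pi(u)}<s\le\card Z$. We select an $l$ with $\card{Z\cap X_l}\ge2$ and any $x\in Z\cap X_l$.
\end{enumerate}

Let $A\in\cA$ and $w\in W(A)$. Let $u[Z]$ be the space containing $w$, with selected index $l$ and variable $x$. Call $w$ \emph{exceptional} if $l\in A$ and $x\nmid w/u$. If $w$ is not exceptional, set
\[
\psi(w)=\begin{cases} wx&\text{if } l\notin A,\\ w/x&\text{if } l\in A.\end{cases}
\]
Then $\psi(w)\in u[Z]\subseteq\cM(\cP)$, and $\psi(w)\in W(B)$, where $B$ is the symmetric difference of $A$ and $\{l\}$. In particular, $B\in\cN_\cP(\cA)$. The map $\psi$ is injective on the non-exceptional monomials of $\bigcup_{A\in\cA}W(A)$. Indeed, $\psi(w)$ determines the space, hence $l$ and $x$, and $\deg_l\psi(w)$ tells which of the two formulas was used.

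It remains to show that there are few exceptional monomials. If $w\in u[Z]$ is exceptional, then $Z\cap X_l$ contains a variable other than $x$. In case (b), this holds by the choice of $l$. In case (a), we have $\deg_lu<q=\deg_lw$, so some variable of $Z\cap X_l$ divides $w/u$, and it is not $x$. Fix a variable $x'\in (Z\cap X_l)\setminus\{x\}$ for each space that contains an exceptional monomial.

Now fix $A\in\cA$ and $l\in A$, and let $E$ be the set of exceptional monomials of $W(A)$ whose space has selected index $l$. Consider the map
\[
(w,j)\longmapsto w\,x^j(x')^{r-j},\qquad w\in E,\quad 0\le j\le r,
\]
where $x$ and $x'$ are the variables attached to the space $u[Z]$ containing $w$. The image of $(w,j)$ lies in $u[Z]$, so it determines $u$, $x$, and $x'$. Since $x\nmid w/u$, its quotient by $u$ has exponent exactly $j$ in $x$. Thus the map is injective. All images have degree $q+r$ in $X_l$, and have the same degrees as the monomials of $W(A)$ in the other blocks. By \eqref{eq:growth},
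\[
(r+1)\card E\le\frac{h_l(q+r)}{h_l(q)}\card{W(A)}\le\Big(1+\frac1r\Big)^r\card{W(A)}\le 3\card{W(A)}.
\]
Summing over $l\in A$, we see that the proportion of exceptional monomials in $W(A)$ is at most $3(s-1)/r$. The injectivity of $\psi$ now gives
\[
\Big(1-\frac{3(s-1)}r\Big)\sum_{A\in\cA}\card{W(A)}\le\sum_{B\in\cN_\cP(\cA)}\card{W(B)}.
\]
Every $B$ on the right has at most $s$ elements, so the assertion follows from \eqref{eq:windows}.
\end{proof}

The two bounds match, and we obtain the following formula.

\begin{theorem}\label{thm:formula}
Let $\cP$ be a nonempty family of subsets of $[n]$.
\begin{enumerate}
    \item If $\cP$ has a perfect matching, then $\sdepth\cM(\cP)\ge\min_ik_i$ for all $q$.
    \item Otherwise, there is an integer $r$, depending only on $\cP$, such that
    \[
    \sdepth\cM(\cP)=\mu(\cP)
    \]
    whenever $\min_ik_i\ge\mu(\cP)$ and $q\ge r\max_ik_i$.
\end{enumerate}
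\end{theorem}

\begin{proof}
Both lower bounds follow from Proposition \ref{prop:lower}. For the upper bound in (2), set $s=\mu(\cP)+1$. Lemma \ref{lem:Hall} provides a family $\cA$ of sets with fewer than $s$ elements such that $\card{\cN_\cP(\cA)}<\card\cA$. For large $r$, this family violates the inequality of Proposition \ref{prop:forbidden}, so $\sdepth\cM(\cP)<s$.
\end{proof}

In view of Theorem \ref{thm:formula}, we look for a simplicial complex whose faces have a perfect matching while its nonfaces do not.

\begin{definition}\label{def:six}
Let $n=6$ and
\[
\cA_0=\{1256,\ 1356,\ 1456,\ 2356,\ 2456\}.
\]
Let $\cU$ consist of the members of $\cA_0$ and all subsets of $[6]$ with at least five elements, and let $\cD$ consist of the remaining subsets of $[6]$.
\end{definition}

The family $\cU$ is closed under taking supersets. Its minimal members are $12345$, $12346$, and the members of $\cA_0$. Hence $\cM(\cU)$ is the set of monomials of the ideal \eqref{eq:ideal} with $P_i=(X_i)^q$, and $\cM(\cD)$ is the set of monomials outside it.

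\begin{proposition}\label{prop:six}
We have $\card{\cN_\cU(\cA_0)}=4<5=\card{\cA_0}$. On the other hand, $\cD$ has a perfect matching consisting of pairs of the form $\{A,A\cup\{5\}\}$ and the seven pairs
\begin{gather*}
\{12,126\},\quad\{125,1235\},\quad\{123,1234\},\\
\{136,1346\},\quad\{146,1246\},\quad\{236,1236\},\quad\{246,2346\}.
\end{gather*}
\end{proposition}

\begin{proof}
The first statement holds since $\cN_\cU(\cA_0)=\{12356,12456,13456,23456\}$. For the second, begin by pairing $A$ with $A\cup\{5\}$ whenever $5\notin A$ and $A\cup\{5\}\in\cD$. The members of $\cD$ left over are those $A$ with $5\notin A$ and $A\cup\{5\}\in\cU$, namely
\[
126,\ 136,\ 146,\ 236,\ 246,\ 1234,\ 1236,\ 1246,\ 1346,\ 2346.
\]
Now discard the pairs $\{12,125\}$ and $\{123,1235\}$. The fourteen unmatched sets are exactly those appearing in the seven displayed pairs.
\end{proof}

\begin{remark}
The Alexander dual of $\cD$ is a graph on six vertices, formed by a $4$-cycle with a chord and two isolated vertices. Its reduced Euler characteristic is zero, which is necessary for $\cD$ to have a perfect matching. Its reduced homology is not zero, so no perfect matching on $\cD$ is acyclic.
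\end{remark}

Propositions \ref{prop:lower}, \ref{prop:forbidden}, and \ref{prop:six} yield the counterexample.

\begin{theorem}\label{thm:counterexample}
Let $k_1,\dots,k_6$ be positive integers, let $q\ge100\max_ik_i$, and let $I$ be the ideal \eqref{eq:ideal} with $P_i=(X_i)^q$. Then
\[
\sdepth I=4\quad\text{and}\quad \sdepth S/I\ge\min\{k_1+3,\ k_2+3,\ k_3+3,\ k_4+3,\ k_5,\ k_6+2\}.
\]
\end{theorem}

\begin{proof}
The bound for $S/I$ is Proposition \ref{prop:lower} applied to the matching of Proposition \ref{prop:six}. The same proposition, applied to the empty matching on $\cU$, gives $\sdepth I\ge4$. If $\sdepth I\ge5$, then Proposition \ref{prop:forbidden}, with $r=100$, $s=5$, and $\cA=\cA_0$, gives
\[
4.4=0.88\cdot5\le(1.01)^5\cdot4<4.21,
\]
which is absurd.
\end{proof}

\begin{example}\label{ex:small}
For $(k_1,\dots,k_6)=(1,1,1,1,4,2)$ and $q=400$, we have $\sdepth I=4\le\sdepth S/I$, so (R) fails in $10$ variables. For $(k_1,\dots,k_6)=(2,2,2,2,5,3)$ and $q=500$, we have $\sdepth I=4<5\le\sdepth S/I$, so (H) fails in $16$ variables.
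\end{example}

The Restriction Lemma lets us prescribe both Stanley depths exactly.

\begin{theorem}\label{thm:pairs}
Let $a\ge1$ and $b\ge0$ be integers such that $a\ge4$ or $a>b$. Then there is a monomial ideal $I$ in a polynomial ring $S$ with $\sdepth I=a$ and $\sdepth S/I=b$.
\end{theorem}

\begin{proof}
If $a>b$, take the maximal ideal in $2(a-b)$ variables and adjoin $b$ new variables; Lemma \ref{lem:known} gives the required values. Suppose that $b\ge a\ge4$. By Lemma \ref{lem:known} (2), we may assume that $a=4$.

Fix $q=100b$. Start with $k_1=\dots=k_6=1$, and add variables to the blocks one at a time until $k_1=\dots=k_6=b$. At every stage, the ideal $I$ of Theorem \ref{thm:counterexample} has Stanley depth $4$. Each of these ideals is the intersection of the next one with the smaller polynomial ring. By Corollary \ref{cor:one-variable}, $\sdepth S/I$ increases by at most one at each step.

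At the first stage, write $X_i=\{x_i\}$ and $w=(x_1x_5x_6)^q$. Then $w\notin I$, while $wx_j^q\in I$ for $j=2,3,4$. A Stanley space that contains $w$ and avoids $I$ thus has dimension at most $3$, so $\sdepth S/I\le3<b$. At the last stage, $\sdepth S/I\ge b$. Hence $\sdepth S/I=b$ at some stage.
\end{proof}

\begin{remark}\label{rem:one}
The pairs $(1,b)$ with $b\ge1$ do not occur. To see this, let $I\neq0$ and $\sdepth S/I\ge1$. Then the socle of $S/I$ contains no monomial, so $\depth I\ge2$. Thus $\depth I/xI\ge1$ for any variable $x$. A finitely generated multigraded module of positive depth has positive Stanley depth \cite[Proposition 2.13]{BKU10}. Adjoining $x$ to every space in a Stanley decomposition of $I/xI$ gives one of $I$, so $\sdepth I\ge2$.
\end{remark}

We now turn to powers. Following the device of \cite{CHM24}, we arrange for a shifted copy of $I$ to be an HHZ-subideal of every power. The shape of the ideal $L$ below is suggested by the examples in \cite[Section 3]{SF19}.

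\begin{proposition}\label{prop:powers}
Let $I\subseteq S$ be a nonzero proper monomial ideal, and let
\[
L=(y^2,z^2)+yzIR\subseteq R=S[y,z].
\]
For every $p\ge1$, the ideal $y^{2p-1}zIR$ is an HHZ-subideal of $L^p$, and $\sdepth R/L^p=\sdepth S/I$.
\end{proposition}

\begin{proof}
Set $Q=(y^2,z^2)$. Since $(yz)^2\in Q^2$, we have $L^p=Q^p+yzQ^{p-1}I$. For a monomial $v$ in $y$ and $z$, let $L_v$ be the ideal of $S$ spanned by the monomials $w$ with $vw\in L^p$. Then $L_v=S$ if $v\in Q^p$, $L_v=I$ if $v\in yzQ^{p-1}\setminus Q^p$, and $L_v=0$ otherwise. In particular, $L_f=I$ for $f=y^{2p-1}z$, and $L_v=0$ for every proper divisor $v$ of $f$. If $m$ is the least common multiple of the minimal generators of $I$, it follows that $(L^p)^{\le fm}=fIR$.

The monomials outside $L^p$ split into the finitely many sets $\{vw : w\notin L_v\}$, where $v\notin Q^p$ and $w$ ranges over monomials of $S$. Each is a shifted copy of the monomials of $S$ or of $S/I$. Hence $\sdepth R/L^p\ge\sdepth S/I$.

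Conversely, $fy$ and $fz$ lie in $L^p$. So, if a Stanley space $u[Z]$ avoids $L^p$ and meets $\{fw : w\notin I\}$, then $y,z\notin Z$, and $u[Z]$ is contained in this set. Every Stanley decomposition of $R/L^p$ therefore contains a shifted decomposition of $S/I$, which gives the reverse inequality.
\end{proof}

\begin{theorem}\label{thm:powers}
For every $b\ge0$, there is a monomial ideal $L$ in a polynomial ring $R$ such that
\[
\sdepth L^p\le6\quad\text{and}\quad\sdepth R/L^p=b\quad\text{for all }p\ge1.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:pairs}, choose $I$ with $\sdepth I=4$ and $\sdepth S/I=b$. Let $L$ be as in Proposition \ref{prop:powers}. Then $\sdepth R/L^p=b$, and Lemmas \ref{lem:restriction} and \ref{lem:known} (2) give $\sdepth L^p\le\sdepth IR=6$.
\end{proof}

\section{Squarefree monomial ideals}

In this section, we answer Problem \ref{prob:main} for squarefree ideals up to a constant factor. Polarization raises $\sdepth I$ and $\sdepth S/I$ by the same amount \cite{IKM15}, so Theorem \ref{thm:pairs} already gives squarefree ideals for which the difference is arbitrary. However, $\sdepth I$ cannot stay bounded, because of the following result of Fl{\o}ystad and Herzog.

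\begin{theorem}[\cite{FH11}]\label{thm:FH}
There is an absolute constant $c>0$ such that every nonzero squarefree monomial ideal in $N$ variables has Stanley depth at least $c\sqrt N$.
\end{theorem}

We will show that this order of magnitude is attained even when $\sdepth S/I\ge N/6$.

\begin{definition}\label{def:squarefree}
Let $q\ge1$, and let $X_1,\dots,X_6$ be blocks of $k=q^2$ variables each. We denote by $I_q$ the ideal \eqref{eq:ideal} in which $P_i$ is generated by the squarefree monomials of degree $q$ in $X_i$.
\end{definition}

The ideal $I_q$ is squarefree. In this section, the pattern of a monomial $w$ means the set $\{i : w\in P_i\}$. For squarefree monomials, this agrees with Definition \ref{def:pattern}. As before, $w\in I_q$ if and only if its pattern belongs to $\cU$.

\begin{proposition}\label{prop:squarefree-lower}
We have $\sdepth S/I_q\ge q^2$.
\end{proposition}

\begin{proof}
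Partition the monomials outside $I_q$ according to the perfect matching of Proposition \ref{prop:six}. The part belonging to $\{A,A\cup\{l\}\}$ is a product over the blocks. Its $l$-th factor is $1[X_l]$, of Stanley depth $q^2$. Each other factor is the set of monomials in $X_i$ lying inside, or outside, $P_i$, and so has a Stanley decomposition.
\end{proof}

A block has many more squarefree monomials of degree $q$ than of degree $q-1$. For the upper bound, we therefore compare densities instead of cardinalities. Let $X$ be a block and let $F\subseteq G\subseteq X$. The \emph{density function} $\varphi$ of the interval $[F,G]=\{T : F\subseteq T\subseteq G\}$ sends $d\in\{0,\dots,k\}$ to the proportion of $d$-subsets of $X$ that belong to $[F,G]$. Set $C=10^4$.

\begin{lemma}\label{lem:density}
Suppose that $\card G\ge(C+1)q$. Then $q>C$, and the following hold.
\begin{enumerate}
    \item If $\card F=q$, then $\varphi(q)\le0.01\,\varphi(q+1)$.
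    \item If $\card F<q$, then either $\varphi(q)\ge0.9\,\varphi(q-1)$ or $\varphi(q-1)\le0.01\,\varphi(q-101)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $f=\card F$ and $g=\card G$. Since $g\le k=q^2$, we have $q>C$. For $f\le d\le g$, we have $\varphi(d)=\binom{g-f}{d-f}\big/\binom kd$. Hence
\[
\lambda(d)\coloneqq\frac{\varphi(d)}{\varphi(d-1)}=\frac{g-d+1}{d-f}\cdot\frac{d}{k-d+1}\qquad\text{for }f<d\le g.
\]
If $f=q$, then $\lambda(q+1)\ge Cq\cdot q/k=C$, which proves (1).

For (2), suppose that $f<q$ and $\lambda(q)<0.9$. Since $\lambda(q)\ge C/(q-f)$, we get $q-f>C$. The factor $d/(k-d+1)$ increases with $d$. So, for $q-100\le d\le q-1$,
\[
\lambda(d)\le\lambda(q)\cdot\frac{g-q+101}{g-q+1}\cdot\frac{q-f}{q-f-100}\le0.9\cdot\frac{1.01}{0.99}<0.92.
\]
Therefore $\varphi(q-1)\le(0.92)^{100}\,\varphi(q-101)\le0.01\,\varphi(q-101)$.
\end{proof}

\begin{proposition}\label{prop:squarefree-upper}
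We have $\sdepth I_q<6(C+1)q$.
\end{proposition}

\begin{proof}
Suppose that $I_q$ has a Stanley decomposition into spaces of dimension at least $6(C+1)q$. Identify squarefree monomials with their supports. A space $u[Z]$ contains no squarefree monomial unless $u$ is squarefree. In that case, its squarefree monomials form the interval $[F,G]$, where $F=\supp u$ and $G=F\cup Z$. These intervals partition the squarefree monomials of $I_q$. For each of them, select an index $l$ with $\card{G\cap X_l}\ge(C+1)q$.

For such an interval $K=[F,G]$ and for $\bd=(d_1,\dots,d_6)\in\{0,\dots,k\}^6$, let $\Phi_K(\bd)$ be the proportion of the squarefree monomials with block degrees $\bd$ that lie in $K$. Then
\[
\Phi_K(\bd)=\varphi_1(d_1)\cdots\varphi_6(d_6),
\]
where $\varphi_i$ is the density function of $[F\cap X_i,G\cap X_i]$. Moreover,
\begin{equation}\label{eq:total}
\sum_K\Phi_K(\bd)\le1,\quad\text{with equality if }\{i : d_i\ge q\}\in\cU.
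\end{equation}
For $A\subseteq[6]$, let $\bd(A)$ have entries $q$ on $A$ and $q-1$ elsewhere.

Fix $A\in\cA_0$, and say that $K=[F,G]$ \emph{belongs to} $A$ if $\Phi_K(\bd(A))>0$. In this case, the pattern of $F$ is contained in $A$ and lies in $\cU$. Since $A$ is minimal in $\cU$, this pattern equals $A$. Thus $\card{F\cap X_i}=q$ for $i\in A$, and $\card{F\cap X_i}<q$ for $i\notin A$. In particular, no interval belongs to two members of $\cA_0$.

Call an interval $K$ belonging to $A$ \emph{good} if its selected index $l$ is not in $A$ and
\[
\Phi_K(\bd(A\cup\{l\}))\ge0.9\,\Phi_K(\bd(A)).
\]
If $K$ belongs to $A$ and is not good, then Lemma \ref{lem:density} gives $\Phi_K(\bd(A))\le0.01\,\Phi_K(\bd')$. Here $\bd'$ is obtained from $\bd(A)$ by changing the $l$-th entry to $q+1$ if $l\in A$, and to $q-101$ if $l\notin A$. The vector $\bd'$ depends only on $A$ and $l$. By \eqref{eq:total}, for each of the six values of $l$, the intervals that are not good contribute at most $0.01$ to the sum $\sum_K\Phi_K(\bd(A))=1$. The good intervals therefore contribute at least $0.94$.

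For a good interval, $A\cup\{l\}\in\cN_\cU(\cA_0)$. Summing over the five members of $\cA_0$, and using Proposition \ref{prop:six} and \eqref{eq:total}, we obtain
\[
4=\sum_{B\in\cN_\cU(\cA_0)}\ \sum_K\Phi_K(\bd(B))\ge5\cdot0.9\cdot0.94=4.23.
\]
This contradiction completes the proof.
\end{proof}

These two propositions lead to our last main result.

\begin{theorem}\label{thm:squarefree}
For $b\ge1$, let $\sigma(b)$ be the least value of $\sdepth I$, taken over all polynomial rings $S$ and all nonzero proper squarefree monomial ideals $I\subseteq S$ with $\sdepth S/I\ge b$. There are absolute constants $c,c'>0$ such that
\[
c\sqrt b\le\sigma(b)\le c'\sqrt b\quad\text{for all }b\ge1.
\]
\end{theorem}

\begin{proof}
If $\sdepth S/I\ge b$, then $S$ has at least $b$ variables, so the lower bound follows from Theorem \ref{thm:FH}. For the upper bound, take $q=\lceil\sqrt b\,\rceil\le2\sqrt b$. By Propositions \ref{prop:squarefree-lower} and \ref{prop:squarefree-upper}, we have $\sdepth S/I_q\ge b$ and $\sdepth I_q<12(C+1)\sqrt b$.
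\end{proof}

We close with two questions that our constructions do not decide.

\begin{question}
Is there a monomial ideal with $\sdepth I\in\{2,3\}$ and $\sdepth S/I\ge\sdepth I$? By Theorem \ref{thm:pairs} and Remark \ref{rem:one}, a negative answer would make
\[
\sdepth I\ge\min\{4,\ \sdepth S/I+1\}
\]
the only relation between the two invariants.
\end{question}

\begin{question}
Does (R) hold for the edge ideal of every graph?
\end{question}

\end{document}
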